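# Locality vs Quantum Codes at Every Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constant factors, which distributions of interaction lengths can support a quantum code in the plane. Dai and Li showed that an $[[n,k,d]]$ stabilizer code beyond the Bravyi–Poulin–Terhal bound needs $\Omega(\max(k,d))$ interactions of length $\Omega(\ell^*)$, where $\ell^*=\max(d/\sqrt n,(kd^2/n)^{1/4})$. That bound concerns a single length. We allow an arbitrary budget $M(\ell)$ on the number of interactions of length at least $\ell$, for all $\ell$ at once, and give a formula for the largest dimension achievable at distance $d$. For every budget, qLDPC codes attain the formula.

The formula implies the Dai–Li bound and strengthens it. If the longest interaction has length $\ell_{\max}$, the optimal number of long interactions is $\Theta(\max(k,d,d^2/\ell_{\max}^2,kd^2/\ell_{\max}^4))$. The optimal total interaction length is $\Theta(\max(k,d)\sqrt d)$. For the stacked architecture we prove $d=O(\sqrt n)$ and $kd^2=O(n\log d)$, and show that both bounds are tight. Our main lower bound on non-locality extends to all spatial dimensions.

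## 1 Introduction

In most quantum hardware, coupling distant qubits costs more than coupling neighbors. Codes that avoid this cost entirely have poor parameters. An $[[n,k,d]]$ stabilizer code with local checks in the plane obeys $d=O(\sqrt n)$ [BT09] and the Bravyi–Poulin–Terhal (BPT) bound $kd^2=O(n)$ [BPT10]. Without geometric constraints, there are quantum low-density parity-check (qLDPC) codes with $k,d=\Omega(n)$ [PK22, LZ22].

Baspin and Krishna [BK22] began the quantitative study of what lies between these extremes. Dai and Li [DL24] found the best statement of the form "every code has this many interactions of this length," and Dai, Li and Tang [DLT25] extended it to higher dimensions. An architecture, however, restricts many lengths at once. It may offer plenty of short couplers, fewer of medium length, and none beyond some range. Dai and Li left the effect of such simultaneous restrictions open.

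**Question 1.1.** Given a budget of interactions at every length, what dimension and distance can a quantum code have?

We answer this question in the plane for every budget, up to constant factors in the counts and lengths.

### 1.1 Main result

We use the model of [DL24]. A *2D-embedding* places the qubits in $\mathbb R^2$ at pairwise distance at least 1. Fix generators of the stabilizer group. Two qubits form an *interaction* if some generator acts on both, and its *length* is their distance.

A *scale* is one of the numbers $1,2,4,\dots$. Sums and minima over $\ell$ or $L$ always range over scales. A *profile* is a nonnegative, nonincreasing, eventually zero function $M$ on scales. Call a scale $\ell$ *critical* for $(M,d)$ if
$$\ell\le\sqrt d\qquad\text{and}\qquad M(\ell)\ge d^2/\ell^2 .$$
If there is no critical scale, put $K(M,d)=0$. Otherwise let $\lambda$ be the largest critical scale, and put
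$$K(M,d)=\frac1{d^2}\sum_{\ell\le\lambda}\ell^4M(\ell)+\min_{L>\lambda}\Bigg[\frac{\lambda^2}{d^2}\sum_{\lambda<\ell<L}\ell^2M(\ell)+\frac{\lambda}{d}\,LM(L)\Bigg].\tag{1}$$

**Theorem 1.2 (Main result).** *Consider a 2D-embedded $[[n,k,d]]$ stabilizer code with $d\ge2$. Let $N(\ell)$ be the number of qubits that take part in an interaction of length at least $\ell$. Then, for an absolute constant $c_0$,*
$$k\le K(c_0N,d).$$

The function $K$ is monotone in the profile, and $N(\ell)$ is at most twice the number of interactions of length at least $\ell$. So the theorem also holds with interactions counted in place of qubits. It assumes nothing about the weights of the generators.

Two consequences can be stated without the formula. Write $\ell^*=\max\big(d/\sqrt n,(kd^2/n)^{1/4}\big)$.

**Corollary 1.3 (Interaction count).** *Consider a 2D-embedded $[[n,k,d]]$ stabilizer code for which $kd^2/n$ exceeds a sufficiently large constant. If no interaction is longer than $\ell_{\max}$, then the number of interactions of length $\Omega(\ell^*)$ is*
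$$\Omega\left(\max\left(k,\ d,\ \frac{d^2}{\ell_{\max}^2},\ \frac{kd^2}{\ell_{\max}^4}\right)\right).$$

**Corollary 1.4 (Total length).** *In every 2D-embedded stabilizer code with $k\ge1$ and $d\ge2$, the interaction lengths sum to $\Omega(\max(k,d)\sqrt d)$.*

**Comparison to prior work.** The main theorem of [DL24] is Corollary 1.3 with only the first two terms of the maximum. The new terms dominate when $\ell_{\max}<\sqrt d$. In particular, a code with the optimal range $\ell_{\max}=O(\ell^*)$ needs $\Omega(n)$ long interactions. Hence the optimal count and the optimal length of [DL24] cannot be attained together unless $\max(k,d)=\Omega(n)$.

For example, take $k=d=\sqrt n$. The Dai–Li theorem gives $\Omega(n^{1/2})$ interactions of length $\Omega(n^{1/8})$, of total length $\Omega(n^{5/8})$. We obtain $\Omega(n)$ such interactions when the range is $O(n^{1/8})$, and total length $\Omega(n^{3/4})$ for any range.

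### 1.2 Optimality of main result

Theorem 1.2 has a converse for every profile. Throughout, *qLDPC* means that generator weights and qubit degrees are bounded by an absolute constant.

**Theorem 1.5 (The formula is optimal).** *There is an absolute constant $c_1$ with the following property. Whenever $K(M,d)>0$, some 2D-embedded qLDPC code has*

1. *dimension at least $K(M,d)$ and distance at least $d$;*
2. *at most $c_1M(1)$ qubits and interactions in total;*
3. *at most $c_1M(\ell)$ interactions of length at least $c_1\ell$, for every scale $\ell$.*

**Theorem 1.6 (The corollaries are optimal).** *For all $k,d,\ell_{\max}\ge1$, some 2D-embedded qLDPC code of dimension at least $k$ and distance at least $d$ has*
$$O\big(\max(k,\ d,\ d^2/\ell_{\max}^2,\ kd^2/\ell_{\max}^4)\big)$$
*qubits and interactions, and all its interactions have length $O(\ell_{\max})$.*

**Discussion of optimality.** Taking $\ell_{\max}=\sqrt d$ shows that Corollary 1.4 is tight. Taking $\ell_{\max}=\ell^*$ gives a qLDPC code with $O(n)$ qubits and range $O(\ell^*)$. The length-optimal codes of [DL24] have generators of large weight, and Dai and Li asked whether qLDPC codes need longer interactions. Theorem 1.6 shows that they do not.

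The second term of (1) can dominate. Let $M(1)=d^2$, let $M(\ell)=td/\ell$ for $2\le\ell\le d$, and let $M$ vanish beyond $d$, where $1\le t<\sqrt d$. Only the scale 1 is critical, and the first term equals 1. Yet $K(M,d)=\Theta(t)$. Interactions too sparse to support a code on their own can therefore multiply the dimension by almost $\sqrt d$.

### 1.3 Application to the Stacked Architecture

The stacked architecture of [BK22] spreads the checks of each range evenly over a grid. Fix a constant $\kappa$. A code on the $\sqrt n\times\sqrt n$ grid is *stacked* if its generators have weight at most $\kappa$ and can be divided into layers, indexed by the scales $\ell\le\sqrt n$, such that:

- each generator in layer $\ell$ has diameter at most $\kappa\ell$;
- each $\ell\times\ell$ square meets the supports of at most $\kappa$ generators in layer $\ell$.

This is the model of [BK22] with constant slack in the radii and multiplicities. The best previous bounds were $d=O(n^{2/3})$ and $kd^2\max(k,d)^2=O(n^3)$, and no construction beating the surface code was known [DL24].

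**Theorem 1.7.** *Every stacked code with $k\ge1$ and $d\ge2$ satisfies*
$$d=O(\sqrt n)\qquad\text{and}\qquad kd^2=O(n\log d),$$
*with constants depending on $\kappa$. Conversely, there are absolute constants $\kappa,c>0$ such that, for all $2\le d\le c\sqrt n$, some stacked qLDPC code has distance at least $d$ and dimension $\Omega(n\log d/d^2)$.*

So stacking improves on the BPT bound by exactly a logarithmic factor. A stacked family of constant rate has bounded distance. The theorem also excludes the fiber bundle codes and the codes from high-dimensional expanders that [DL24] left as candidates.

### 1.4 Related Work

Hong, Marinelli, Kaufman and Lucas [HMKL24] studied surface codes with added long-range checks. The single-length bounds of [DLT25] cover commuting projector codes and subsystem codes in every dimension. The BPT bound has recently been extended to gapped Hamiltonians [CL26] and to doubling graphs of polynomial growth [LD26].

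Our lower bound uses the correctable-set method of [BT09, BPT10]. Building correctable sets from recursive separators follows [BGKL23, DL24]. Treating a small set of long-range qubits as one extra correctable piece is an idea from [DL24]. Carving a space with balls of random radii is standard in metric geometry, and Lu and Ding [LD26] use independent carvings at a fixed radius for their BPT bound. We also use the classical covering arguments of Whitney and Vitali.

Our construction is a variant of the layer codes of Williamson and Baspin [WB23]. Its algebraic form and the cleaning argument for its distance follow the mapping-cone treatment of those codes [Yua25, YBW26]. Related constructions give optimal local codes in three or more dimensions [LWH23, Yua26]. What we add is a planar layout in which each layer has variable resolution, chosen to fit the profile. The meshes are balanced quadtrees, as in [BEG94].

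### 1.5 Discussion

1. In the plane, bounding the generator weight costs only constant factors, whatever the budget.
2. Our lower bound holds in every dimension, but our matching construction is planar. We leave open whether the bound is tight for every profile when $D\ge3$.
3. We do not treat subsystem codes, for which the Union Lemma is weaker.
4. We have not optimized constants, and we make no claims about decoding or thresholds.

### 1.6 Organization of the Paper

Section 2 outlines the proofs and Section 3 collects the tools. Section 4 proves the impossibility results, and Section 5 gives the constructions.

We prove Theorem 1.2 for embeddings in $\mathbb R^D$, for any $D\ge2$. Put $\theta=D/(D-1)$, so that $\theta=2$ in the plane. Call $\ell$ critical if $\ell^D\le d$ and $M(\ell)\ge(d/\ell)^\theta$. With $\lambda$ the largest critical scale, define
$$K_D(M,d)=\min_{L>\lambda}\Bigg[\sum_{\ell<L}\ell^2M(\ell)\Big(\frac{\min(\ell,\lambda)}d\Big)^{2\theta-2}+LM(L)\Big(\frac\lambda d\Big)^{\theta-1}\Bigg].\tag{2}$$
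Put $K_D=0$ if no scale is critical. Then $K_2=K$. Increasing $M$ or $\lambda$ can only increase (2), so $K_D$ is monotone in $M$.

**Theorem 1.8 (Main result, all dimensions).** *A stabilizer code or commuting projector code with $d\ge2$, embedded in $\mathbb R^D$, satisfies $k\le K_D(c_0N,d)$, where $c_0$ depends only on $D$.*

Section 4.4 shows that this implies and strengthens the commuting projector bound of [DLT25].

## 2 Proof Overview

### 2.1 Technical comparison with [DL24]

Dai and Li fix one length threshold and cut the plane along a grid of one spacing, subdividing exceptional squares. We give each qubit $q$ its own reach $r(q)$, and let the size of the regions vary with position.

Call a ball *heavy* if a typical concentric sphere inside it is within reach of $\Omega(d)$ qubits. Let $h(q)$ be the distance one must look from $q$ to see an entire heavy ball. Balls around $q$ of radius below $h(q)/2$ turn out to be correctable. We cover the qubits by such balls, with independent random radii. The BPT argument then charges only for qubits that reach two boundaries, and $q$ does so with probability $O(r(q)^2/h(q)^2)$.

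### 2.2 Where the formula comes from

In the plane, heavy balls have radius $\Omega(w)$, where $w=d/\lambda$. A covering argument bounds the charge of the qubits with $r\le\lambda$ by the first sum in (1). Every other qubit is charged $O(r^2/w^2)$, which gives the second sum.

There is also a cheaper way to handle qubits of very long reach. If $\lambda\ll\sqrt d$, fewer than $d$ of the boundary qubits have $r>\lambda$. For any $L>\lambda$, those with $r\ge L$ therefore form a single correctable piece. Detaching this piece from the other boundary qubits costs $O(N(L)L/w)$, which is the last term.

### 2.3 The construction

To store $t$ logical qubits, we overlay $O(t)$ surface-code sheets on a $w\times w$ square and couple them according to a good qLDPC code. Each sheet needs full resolution only on a few bands. Elsewhere its cells can be large without harming the distance.

Filling a sheet with cells of side $\ell$ uses about $w^2/\ell^2$ interactions of length $\ell$. The transition from the bands uses about $w/L$ interactions of each intermediate length $L$. These two costs correspond to the two terms inside the minimum in (1).

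## 3 Preliminaries

**Notation and definitions.** We write $\mathbb B(x,R)$ for a closed Euclidean ball. Implied constants depend only on $D$, and also on $\kappa$ for stacked codes. We use the identities $1/\theta+1/D=1$ and $\theta/D=\theta-1$.

### 3.1 Quantum codes

A set of qubits is *correctable* if the code can recover from its erasure. Disjoint sets are *decoupled* if no interaction joins two of them. We write $\partial_+U$ for the set of qubits outside $U$ that interact with $U$.

**Lemma 3.1** ([BT09, BPT10], in the form used by [DL24]). *For a stabilizer code of dimension $k$ and distance $d$:*

1. *Sets of fewer than $d$ qubits are correctable, as are subsets of correctable sets.*
2. *(Union Lemma) A union of decoupled correctable sets is correctable.*
3. *(Expansion Lemma) If $U$ and $T\supseteq\partial_+U$ are correctable, so is $U\cup T$.*
4. *(ABC Lemma) If the qubits are partitioned into $A,B,C$ with $A$ and $B$ correctable, then $k\le|C|$.*

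Our lower bounds use the code only through this lemma.

*Remark.* The lemma also holds for commuting projector codes. Parts 1, 2 and 4 are stated in [DLT25]. For part 3, take $T$ disjoint from $U$, let $V$ be the remaining qubits, and let $E$ purify the maximally mixed code state. A set $X$ is correctable exactly when $I(X:E)=0$. The code state is proportional to a product of commuting projectors on $UT$ and $TV$, so $I(U:V|T)=0$ [BP12]. By purity, $I(U:VE)=I(U:E)+I(U:V|T)=0$. By purity again, $I(UT:E)=I(T:E)+I(U:E|V)=0$.

Our constructions use one external result.

**Lemma 3.2** ([PK22]; see [DL24, Section 5.1] for all block lengths). *There is a constant $\Delta$ such that, for each $t\ge1$, some CSS code has $O(t)$ qubits and checks, check weights and qubit degrees at most $\Delta$, dimension at least $t$, and distance at least $4\Delta t$.*

### 3.2 Geometric Lemmas

**Lemma 3.3.** *A ball of radius $R$ contains at most $(1+2R/a)^D$ points at pairwise distance at least $a$. Consequently, it is covered by at most $9^D$ balls of radius $R/4$ centered in it. If $R\ge1/2$, it contains at most $(4R)^D$ qubits, and for every point $x$,*
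$$\sum_q(R+|q-x|)^{-2D}=O(R^{-D}).$$

*Proof.* The first claim compares the volumes of disjoint balls of radius $a/2$ with that of a ball of radius $R+a/2$. For the cover, take a maximal $R/4$-separated subset. For the sum, group the qubits into annuli of radii $2^iR$. The $i$th group contributes $O((2^iR)^{-D})$. ∎

## 4 Proof of Main Theorem

Assume $k>0$. Let $Q$ be the set of qubits that take part in some interaction. Since $d\ge2$, every other qubit is a correctable set decoupled from the rest. We always place these other qubits in the set $A$ of the ABC Lemma. In particular, $k\le|Q|$.

Fix $\delta=9^{-D}/8$. Suppose $d\le1/\delta$ and $c_0\ge\delta^{-2}$. Then the scale 1 is critical for $(c_0N,d)$, and $K_D(c_0N,d)\ge N(1)\ge k$. So assume from now on that $d>1/\delta$.

A *reach function* assigns a scale $r(q)$ to each $q\in Q$ so that every interaction at $q$ has length less than $2r(q)$. We write $N(\ell)=|\{q:r(q)\ge\ell\}|$. The smallest reach function gives the profile of Theorem 1.2. The lemmas below hold for any reach function.

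### 4.1 Heavy balls and correctable balls

The *load* of $\mathbb B(x,R)$ is
$$\sum_{q\in Q\cap\mathbb B(x,R)}\min(1,r(q)/R).$$
A ball is *heavy* if its load is at least $\delta d$. A heavy ball contains at least $\delta d>1$ qubits, so its radius is at least $1/2$. Define
$$h(y)=\inf\{R+|x-y| : \mathbb B(x,R)\text{ is heavy}\}.$$
This function is either identically infinite, or 1-Lipschitz and at least $1/2$.

The *wall* of $\mathbb B(x,\rho)$ consists of the qubits $q\in Q$ in the ball that lie within $2r(q)$ of its boundary sphere. Walls have two properties.

- **(W1)** If $\mathbb B(x,R)$ is not heavy and $\rho$ is uniform in $[R/2,R]$, then the wall of $\mathbb B(x,\rho)$ has expected size at most $4\delta d$. Indeed, a qubit of $\mathbb B(x,R)$ lies in the wall with probability at most $\min(1,4r(q)/R)$.
- **(W2)** If $S$ contains the wall of a ball, then any connected component of the interaction graph on $Q\setminus S$ that meets the ball lies inside it. Indeed, a qubit in the ball but outside its wall has all its neighbors in the ball.

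**Lemma 4.1.** *If $h(x)>2R$, then $Q\cap\mathbb B(x,R)$ is correctable.*

*Proof.* If $R<1/2$, the ball contains at most one qubit. So it suffices to deduce the statement for $R$ from the statement for $R/2$.

Cover $\mathbb B(x,R)$ by at most $9^D$ balls $\mathbb B(x_i,R/4)$ centered in it. Then $h(x_i)>R$, so $\mathbb B(x_i,R/2)$ is correctable and is not heavy. By (W1), choose $\rho_i\in[R/4,R/2]$ such that the wall of $\mathbb B(x_i,\rho_i)$ has at most $4\delta d$ qubits. The union $S$ of these walls has size at most $d/2$, so it is correctable.

Let $U$ be the union of the components of $Q\setminus S$ that meet some $\mathbb B(x_i,\rho_i)$. Each is correctable by (W2), so $U$ is correctable by the Union Lemma. Since $\partial_+U\subseteq S$, the Expansion Lemma shows that $U\cup S$ is correctable. This set contains $Q\cap\mathbb B(x,R)$. ∎

If there were no heavy ball, all of $Q$ would be correctable and $k$ would be 0. Hence $h$ is finite.

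**Lemma 4.2.** *There are finitely many disjoint heavy balls $H_i=\mathbb B(y_i,R_i)$ such that, for every $y$,*
$$h(y)\ge\tfrac15\min_i\,(R_i+|y-y_i|).$$

*Proof.* For $j=-1,0,1,\dots$ in turn, add heavy balls with radius in $[2^j,2^{j+1})$, keeping the family disjoint, until no more can be added. The family is finite because each ball contains a qubit. Every heavy ball $\mathbb B(x,R)$ meets some $H_i$ with $R_i\le2R$. For this $i$, we have $R_i+|y-y_i|\le5R+|y-x|$. ∎

### 4.2 The Partition Lemma

Put $\pi(q)=\min(1,r(q)/h(q))$.

**Lemma 4.3 (Partition Lemma).** *There is a constant $\eta>0$ such that the following hold for every scale $L$.*

*(a) We have* $\displaystyle k\le O\Big(\sum_{r(q)<L}\pi(q)^2\Big)+N(L)$.

*(b) If* $\displaystyle\sum_{r(q)\ge L}\pi(q)\le\eta d$, *then* $\displaystyle k\le O\Big(\sum_{r(q)<L}\pi(q)^2+\sum_{r(q)\ge L}\frac L{h(q)}\Big)$.

*Proof.* Choose qubits $x_1,x_2,\dots$ greedily, and write $h_j=h(x_j)$. Each $x_j$ is chosen outside all earlier balls $\mathbb B(x_i,h_i/8)$, and we stop when these balls cover $Q$.

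Call $\rho\in[h_j/8,h_j/4]$ *good* for $j$ if the wall of $\mathbb B(x_j,\rho)$ has at most $8\delta d$ qubits. By (W1) and Markov's inequality, the good radii have measure at least $h_j/16$. Choose each $\rho_j$ uniformly among the good radii, independently for different $j$. Let $\Gamma_j$ be the boundary sphere of $\mathbb B(x_j,\rho_j)$, let $S_j$ be its wall, and let $S=\bigcup_jS_j$.

We claim that, for $q\in Q$, $a>0$ and $m\in\{1,2\}$,
$$\Pr[q\text{ is within distance }a\text{ of at least }m\text{ spheres}]=O\big(\min(1,a/h(q))^m\big).\tag{3}$$
We may assume $a\le h(q)/6$. If $q$ is within $a$ of $\Gamma_j$, then
$$|q-x_j|\le h_j/4+(h_j+|q-x_j|)/6,$$
so $|q-x_j|\le h_j/2$. Every index with this last property has $\frac23h(q)\le h_j\le2h(q)$. The corresponding centers lie within $h(q)$ of $q$ and are $h(q)/12$-separated, so there are $O(1)$ of them. For each, $\rho_j$ falls in the required interval of length $2a$ with probability $O(a/h(q))$. Independence gives (3).

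Call $q$ *low* if $r(q)<L$, and *high* otherwise. Put into $C$ every low qubit $q$ that is within $4r(q)$ of two spheres. For (a), also put every high qubit into $C$. For (b), put a high qubit into $C$ only if it is within $4L$ of some sphere. Let $B=S\setminus C$, and let $A$ consist of all remaining qubits. By (3), $\mathbb E|C|$ is bounded by the claimed right-hand side in both cases.

**$A$ is correctable.** By (W2), each component of $Q\setminus S$ lies in some $\mathbb B(x_j,\rho_j)$. These balls are correctable by Lemma 4.1, so the Union Lemma applies.

**$B$ splits into decoupled pieces.** Let $B_0$ be the set of high qubits in $B$. For $j\ge1$, let $B_j$ be the set of low qubits in $S_j\setminus C$. Then $|B_j|\le8\delta d<d$ for $j\ge1$.

Suppose $q\in B_i$ and $q'\in B_j$ are equal or interact, with $i\ne j$ and $r(q')\le r(q)$. Then $q'$ is low, and
$$\operatorname{dist}(q,\Gamma_j)\le|q-q'|+2r(q')\le4r(q').$$
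If $q$ is low, it is within $4r(q)$ of both $\Gamma_i$ and $\Gamma_j$. If $q$ is high, it is within $4L$ of $\Gamma_j$. Either way $q\in C$, a contradiction. So the pieces are disjoint and decoupled, and $B$ is correctable whenever $|B_0|<d$.

**Choosing an outcome.** In (a), $B_0$ is empty. In (b), equation (3) gives $\mathbb E|B_0|=O(\eta d)$, which is at most $d/3$ for a small constant $\eta$. By Markov's inequality, some outcome has both $|B_0|<d$ and $|C|\le3\,\mathbb E|C|$. The ABC Lemma completes the proof. ∎

### 4.3 Proof of Theorems 1.2 and 1.8

We take $c_0=1/\varepsilon$ for a sufficiently small constant $\varepsilon$. Implied constants in this subsection do not depend on $\varepsilon$.

Let $\Lambda$ be the largest scale with $\Lambda^D\le d$. Let $\lambda$ be the largest critical scale for $(N/\varepsilon,d)$, with $\lambda=0$ if there is none. If $\lambda<\Lambda$, then
$$N(\ell)<\varepsilon(d/\ell)^\theta\quad\text{for }\lambda<\ell\le\Lambda,\qquad\text{and in particular}\quad N(\Lambda)=O(\varepsilon d).\tag{4}$$

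**Lemma 4.4.** *Every heavy ball $H$ of radius $R$ satisfies*
$$\sum_{q\in Q\cap H}\min(r(q),\lambda)^{2\theta}=\Omega(d^{2\theta}/R^D).$$
*In particular, a critical scale exists.*

*Proof.* First suppose that the qubits with $r\le\lambda$ contribute at least $\delta d/2$ to the load. Their reaches sum to at least $\delta dR/2$, and there are at most $(4R)^D$ of them. By Hölder's inequality, the sum in the lemma is
$$\Omega\big((dR)^{2\theta}/R^{D(2\theta-1)}\big)=\Omega(d^{2\theta}/R^D).$$

Otherwise, the qubits with $r>\lambda$ contribute more than $\delta d/2$. We show that this forces $\lambda=\Lambda$. Suppose $\lambda<\Lambda$, and put $\sigma=\varepsilon^{1/\theta}d/R^{D-1}$. Among these qubits, consider separately those with $r\le\sigma$, those with $\sigma<r<\Lambda$, and those with $r\ge\Lambda$. By Lemma 3.3 and (4), their contribution is at most
$$(4R)^D\frac\sigma R+\sum_{\ell>\sigma}\varepsilon\Big(\frac d\ell\Big)^\theta\frac\ell R+N(\Lambda)=O(\varepsilon^{1/\theta}d).$$
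For small $\varepsilon$ this is less than $\delta d/2$, a contradiction.

So $\lambda=\Lambda$, and $H$ contains at least $\delta d/2$ qubits with $r>\Lambda$. The sum in the lemma is then $\Omega(d\Lambda^{2\theta})=\Omega(d^{2\theta-1})$. Lemma 3.3 gives $R^D=\Omega(d)$, and the claim follows. ∎

Put
$$w=(d/\lambda)^{\theta-1},\qquad \mu=\sum_{q\in Q}\min(r(q),\lambda)^{2\theta}\le\sum_{\ell\le\lambda}\ell^{2\theta}N(\ell).$$
The sum in Lemma 4.4 is at most $(4R)^D\lambda^{2\theta}$. So every heavy ball has radius $\Omega(w)$, and $h=\Omega(w)$ everywhere. Next, Lemmas 4.2, 3.3 and 4.4, together with the disjointness of the $H_i$, give
$$\sum_{q\in Q}h(q)^{-2D}=O\Big(\sum_iR_i^{-D}\Big)=O(\mu/d^{2\theta}).$$
By Hölder's inequality with exponents $\theta$ and $D$,
$$\sum_{r(q)\le\lambda}\pi(q)^2\le\mu^{1/\theta}\Big(\sum_qh(q)^{-2D}\Big)^{1/D}=O(\mu/d^{2\theta-2}).$$
Therefore, for every $L>\lambda$,
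$$\sum_{r(q)<L}\pi(q)^2=O\Bigg(\sum_{\ell\le\lambda}\frac{\ell^{2\theta}N(\ell)}{d^{2\theta-2}}+\sum_{\lambda<\ell<L}\frac{\ell^2N(\ell)}{w^2}\Bigg).\tag{5}$$

**Case 1: $\lambda=\Lambda$.** Here $w=O(\Lambda)$, so $N(L)=O(LN(L)/w)$. We apply Lemma 4.3(a).

**Case 2: $\lambda<\Lambda$.** By (4),
$$\sum_{r(q)>\lambda}\pi(q)\le N(\Lambda)+O\Big(\sum_{\ell>\lambda}\varepsilon\Big(\frac d\ell\Big)^\theta\frac\ell w\Big)=O(\varepsilon d).$$
For small $\varepsilon$ this is at most $\eta d$. We apply Lemma 4.3(b).

In both cases, $k$ is at most a constant times the right-hand side of (5), plus $O(LN(L)/w)$. This is a constant times the bracket in (2), evaluated with $M=N$ and our $\lambda$. The constant does not depend on $\varepsilon$, so we may assume it is at most $1/\varepsilon$. Minimizing over $L>\lambda$ gives $k\le K_D(N/\varepsilon,d)$. ∎

### 4.4 Proofs of Corollaries 1.3 and 1.4

Use the smallest reach function. Since $\lambda$ is critical,
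$$c_0N(\lambda)\ge(d/\lambda)^\theta\ge d.\tag{6}$$
With $L=2\Lambda$, the last term of (2) is $O(N(\Lambda))$. Hence
$$kd^{2\theta-2}=O\Big(\sum_{\ell\le\Lambda}\ell^{2\theta}N(\ell)\Big).\tag{7}$$

*Proof of Corollary 1.4.* The total length is at least $\frac14\sum_\ell\ell N(\ell)$. By (6), this is $\Omega(d^2/\lambda)=\Omega(d^{3/2})$. By (7), it is $\Omega(kd^2/\Lambda^3)=\Omega(k\sqrt d)$. ∎

*Proof of Corollary 1.3.* We work in $\mathbb R^D$, with
$$\ell^*=\max\big(d/n^{1/\theta},\ (kd^{2\theta-2}/n)^{1/(2\theta)}\big).$$
Let $c$ be a small constant. Assume $\ell^*\ge1/c$, as the hypothesis of the corollary ensures, and let $\ell_0$ be the scale in $(c\ell^*/2,c\ell^*]$. We show that
$$N(\ell_0)=\Omega\big(\max(k,\ d,\ kd^{2\theta-2}/\ell_{\max}^{2\theta})\big),\tag{8}$$
and that $N(\ell_0)=\Omega(d^2/\ell_{\max}^2)$ when $D=2$. The first two terms of (8) are the commuting projector bound of [DLT25]. Note that $\lambda\le\ell_{\max}$, because $N(\lambda)>0$.

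**Case 1: $d^2\ge kn$.** Here $d\ge k$ and $\ell^*=d/n^{1/\theta}$. Since $N(\lambda)\le n$, equation (6) gives $\lambda\ge\ell^*/c_0\ge\ell_0$. Thus $N(\ell_0)=\Omega(\max(d,(d/\ell_{\max})^\theta))$. The remaining term of (8) is at most $(d/\ell_{\max})^{2\theta}/n\le c_0(d/\ell_{\max})^\theta$, again by (6).

**Case 2: $d^2<kn$.** Here $n(\ell^*)^{2\theta}=kd^{2\theta-2}$. In the bounds on $k$ from (2) and (7), the scales below $\ell_0$ contribute $O(n\ell_0^{2\theta}/d^{2\theta-2})$. This is at most $k/2$ for small $c$. So (7) gives
$$N(\ell_0)=\Omega\big(kd^{2\theta-2}/\min(\Lambda,\ell_{\max})^{2\theta}\big),$$
which covers the first and third terms of (8). If $\lambda\ge\ell_0$, the other claims follow from (6).

Suppose $\lambda<\ell_0$. Taking $L=\ell_0$ in (2) gives
$$N(\ell_0)=\Omega(kd^{\theta-1}/\ell_0^\theta)=\Omega(\sqrt{kn})=\Omega(d).$$
For $D=2$, taking $L>\ell_{\max}$ gives $k=O(N(\ell_0)\lambda^2\ell_{\max}^2/d^2)$. Since $\lambda^2\le(\ell^*)^2=d\sqrt{k/n}<k$, we conclude that $N(\ell_0)=\Omega(d^2/\ell_{\max}^2)$. ∎

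### 4.5 Proof of Theorem 1.7: the upper bounds

We may assume that $\kappa$ is a scale and that $d$ exceeds a large constant. Let $r(q)$ be $\kappa$ times the highest layer of a generator acting on $q$. A disc of radius $R$ then contains $O(1+R^2/\ell^2)$ qubits of reach $\ell$, and $N(\ell)=O(n/\ell^2)$. A critical scale exists by Lemma 4.4, so $d^2=O(\lambda^2N(\lambda))=O(n)$.

Apply Lemma 4.3(a) with $L$ the smallest scale that is at least $d$. Then $N(L)=O(n/d^2)$, and it remains to bound $\sum_{r(q)<L}\pi(q)^2$.

The qubits of reach below $L$ give a disc of radius $R$ a load of at most
$$\sum_{\ell<L}O(1+R^2/\ell^2)\min(1,\ell/R)=O(\log d+R).$$
So, for a small constant $\gamma<1$, every heavy disc of radius at most $\gamma d$ contains at least $\delta d/2$ qubits of reach at least $L$. Call such discs *small*. Only $O(n/d^3)$ of the disjoint discs $H_i$ from Lemma 4.2 are small.

The qubits with $h(q)\ge\gamma d/5$ contribute $O(\sum_{\ell<L}N(\ell)\ell^2/d^2)=O(n\log d/d^2)$. Every other qubit satisfies $|q-y_i|\le5h(q)\le d$ for some small $H_i$. Fix $i$ and a reach $\ell<L$. Summing $\min(1,25\ell^2/|q-y_i|^2)$ over dyadic annuli gives $O(\log d)$. These qubits therefore contribute $O(n\log^2d/d^3)$ in total. Hence $k=O(n\log d/d^2)$. ∎

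## 5 Optimality

All our codes are disjoint unions of the following blocks. The number $t_\ell$ measures, in whole sheets, the area to be covered by cells of side $\ell$. It need not be an integer.

**Lemma 5.1 (Block Lemma).** *Let $d$ be a power of 4, let $\lambda\le\sqrt d$ be a scale, and put $w=d/\lambda$. Let $t_\ell\ge0$ be given for the scales $\lambda<\ell\le w$. Put $t_\lambda=0$, $\tau_\ell=\sum_{\ell'\ge\ell}t_{\ell'}$ and $T=\sum_\ell t_\ell$. Suppose that*
$$\lambda^2+T\le d\qquad\text{and}\qquad\sum_\ell t_\ell/\ell^2\le1.$$
*Then there is a qLDPC code, embedded in an $O(w)\times O(w)$ grid, with dimension at least $(\lambda^2+T)/2$ and distance at least $4d$. Each generator has a level, which is a scale in $[\lambda,w]$, and:*

1. *a generator of level $\ell$ has diameter $O(\ell)$;*
2. *for $\ell>\lambda$, there are $O(t_\ell w^2/\ell^2+\tau_\ell w/\ell)$ generators of level $\ell$;*
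3. *each $\ell\times\ell$ square meets $O(\lambda^2+t_\ell+T\ell/w)$ generators of level $\ell$.*

### 5.1 Proof of the Block Lemma

Let $t$ be the largest power of two that is at most $\lambda^2+T$, and put $b=d/t$. Take the code of Lemma 3.2 with parameter $t$, and call it the *seed*. We identify its checks with their supports, which we may assume are nonempty. We will draw one layer for each seed qubit and each seed check, all in the same square $[0,w]^2$. The *mesh* is the grid $\lambda\mathbb Z^2$.

**Patches and crosses.** Divide $[0,w]$ into $t/\lambda^2$ closed intervals of length $b\lambda$. Assign an interval $I_q$ to each seed qubit $q$, using each interval $O(\lambda^2)$ times. The *cross* of $q$ is
$$(I_q\times[0,w])\cup([0,w]\times I_q).$$
Let $v_q$ be the lower left corner of $I_q\times I_q$. The *patch* $P_q$ is a copy of the grid of $b\times b$ mesh points with lower left corner $v_q$, together with its edges and squares.

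**Patterns.** Lay vertical strips side by side in $[0,\infty)\times[0,w]$. Use $\lfloor t_\ell w/\ell\rfloor$ strips of width $\ell$ for $\ell=w,w/2,\dots,2\lambda$, in that order, and continue with strips of width $\lambda$. Each strip begins at a multiple of its width. Cut the result into $w\times w$ squares, discard the first, and call the next $t$ squares *patterns*.

The strips of width at least $\ell>\lambda$ have total width at most $\tau_\ell w$. The strips wider than $\lambda$ have total width at least $(T-2)w$. Consequently:

- **(P1)** For $\ell>\lambda$, at most $\tau_\ell$ patterns contain a strip of width at least $\ell$. This uses the removal of the first square.
- **(P2)** At most $t_\ell+2$ patterns contain a strip of width $\ell>\lambda$. At most $\lambda^2+3$ contain a strip of width $\lambda$.
- **(P3)** For each $\ell$, at most one pattern contains both a strip wider than $\ell$ and a strip of width at most $\ell$.

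Assign a pattern to each seed check, using each pattern $O(1)$ times.

**Sheets.** Fix a seed check. Let $F_\ell$ be the union of the crosses of its qubits and the strips of its pattern that are narrower than $\ell$. Starting from $[0,w]^2$, split a square of side $\ell>\lambda$ into four whenever its distance from $F_\ell$ is less than $\ell$. Distances in this construction are in the maximum norm.

The final squares are *cells*. Their corners are *vertices*, and the segments between consecutive vertices along their sides are *edges*. This cellulation of the square is the *sheet* of the check. It has three properties.

- **(S1)** Every cell meeting one of the check's crosses has side $\lambda$.
- **(S2)** The sides of touching cells differ by a factor of at most 2. Indeed, suppose a cell of side $\ell$ touches one of side $\ell'\ge4\ell$. The parent of the first is at distance less than $2\ell$ from $F_{2\ell}\subseteq F_{\ell'}$. So the second is at distance less than $4\ell$ from $F_{\ell'}$ and would have been split. In particular, every cell has at most eight edges.
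- **(S3)** A cell of side $\ell$ lies in a strip of width at least $\ell$. If that strip is wider than $\ell$, then the cell has a parent, which was split. The cell therefore lies within $O(\ell)$ of a cross, or of the line where the strip widths drop to at most $\ell$.

We now count cells. A cell of side $\ell>\lambda$ avoids the crosses of its sheet. By (S3), it either lies in a strip of width $\ell$ or lies within $O(\ell)$ of one of $O(1)$ lines. By (P1), only $O(\tau_\ell)$ sheets have cells of this size. The total number of such cells is thus
$$O(t_\ell w^2/\ell^2+\tau_\ell w/\ell).\tag{9}$$

Next, fix a dyadic square of side $\ell\ge\lambda$. It lies within $O(\ell)$ of $O(1+\ell/(b\lambda))$ distinct crosses, and each cross is used by $O(\lambda^2)$ sheets. Combining this with (S3), (P2) and (P3), the number of sheets that have this square as a cell is
$$O(\lambda^2+t_\ell+T\ell/w).\tag{10}$$

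**The code.** Write $\Sigma_x$ and $\Sigma_z$ for the sheets of an X-check $x$ and a Z-check $z$. Give the elements of the layers the following degrees.

| Layer | Degree 0 (X-generators) | Degree 1 (qubits) | Degree 2 (Z-generators) |
|---|---|---|---|
| $\Sigma_x$ | vertices | edges | cells |
| $P_q$ | vertical edges | vertices and squares | horizontal edges |
| $\Sigma_z$ | cells | edges | vertices |

Work in the $\mathbb F_2$-vector space spanned by these elements. Let $\partial$ send an element to the sum of the incident elements of the next degree in its own layer. Then $\partial^2=0$.

Each patch is the usual planar surface code. Recall that a degree-1 vector $p$ in a patch with $\partial p=0$ has the same parity on all $b$ columns of vertices. It lies in the image of $\partial$ exactly when that parity is even. The bottom row of vertices is such a vector, with odd parity.

We couple the layers by three linear maps, each raising the degree by one. Each map is the sum of the listed contributions and is zero elsewhere.

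- For $q\in x$, the map $f$ sends the vertices and edges of $\Sigma_x$ along the bottom row of $P_q$ to their copies in $P_q$.
- For $q\in z$, the map $g$ sends the vertices and edges of the left column of $P_q$ to their copies in $\Sigma_z$.
- For each $x$ and $z$, split the even set $x\cap z$ into pairs. For each pair $\{q,q'\}$, take the mesh path $v_0,e_1,v_1,\dots,e_m,v_m$ from $v_q$ to $v_{q'}$ that runs horizontally and then vertically. It lies in the crosses of $q$ and $q'$, so it is a path in both sheets. For $1\le i\le m$, the map $\psi$ sends $v_{i-1}$ and $e_i$ in $\Sigma_x$ to $e_i$ and $v_i$ in $\Sigma_z$, respectively.

The definitions give $\partial f=f\partial$ and $\partial g=g\partial$. For a single path with distinct endpoints, $\partial\psi+\psi\partial$ sends each endpoint in $\Sigma_x$ to its copy in $\Sigma_z$, and sends all other vertices to zero. The map $gf$ copies $v_q$ from $\Sigma_x$ to $\Sigma_z$ once for each $q\in x\cap z$. Hence $\partial\psi+\psi\partial=gf$, and
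$$\Phi=\partial+f+g+\psi\qquad\text{satisfies}\qquad\Phi^2=0.$$

This defines a CSS code. The X-generator of a degree-0 element $e$ has support $\Phi e$, and the Z-generator of a degree-2 element $e$ has support $\Phi^{\mathsf T}e$. The code is qLDPC by (S2) and the bounded degrees of the seed. Redundant generators may be deleted at the end.

**Dimension.** Write degree-1 vectors as $(a,p,s)$, with components in the X-sheets, the patches and the Z-sheets. A vector $(0,p,s)$ lies in $\ker\Phi$ exactly when $\partial p=0$ and $gp=\partial s$. For such a vector, let $y_q$ be the column parity of $p$ in $P_q$.

**Claim 5.2.** *The vectors $y$ that arise are exactly those satisfying the Z-checks of the seed. Moreover, $(0,p,s)\in\operatorname{im}\Phi$ if and only if $y$ is a sum of X-checks of the seed.*

*Proof.* A set of vertices of $\Sigma_z$ is the boundary of a set of edges exactly when its size is even. The parity of $gp$ in $\Sigma_z$ is $\sum_{q\in z}y_q$. This proves the first statement.

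Suppose $(0,p,s)=\Phi(u,p_0,s_0)$. Then $\partial u=0$, so in each $\Sigma_x$ the set $u$ contains all vertices or none. Since $p=fu+\partial p_0$, the vector $y$ is the sum of those $x$ for which it contains all.

Conversely, suppose $y$ is a sum of X-checks. Adding $\Phi u$ for the corresponding $u$ makes $y=0$. Then $p=\partial p_0$ for some $p_0$, and adding $\Phi p_0$ leaves a vector $(0,0,s')$ with $\partial s'=0$. Each sheet is a disc, so $s'$ is a sum of cell boundaries and lies in $\operatorname{im}\Phi$. ∎

The dimension is therefore at least that of the seed, and so at least $t\ge(\lambda^2+T)/2$.

**Distance.** Let $(a,p,s)\in\ker\Phi\setminus\operatorname{im}\Phi$. In each $\Sigma_x$ we have $\partial a_x=0$. Since the sheet is a disc, $a_x=\partial u_x$ for a vertex set $u_x$, which is determined up to complementation.

We can choose $u_x$ so that, for every $q\in x$, it has at most $|a_x|$ vertices along the bottom row of $P_q$. This is automatic if $|a_x|\ge b$. Otherwise, one of the at least $b$ full horizontal mesh lines in the crosses of $\Sigma_x$ has no edge of $a_x$. Choose $u_x$ to avoid this line. Each vertex of the bottom row of $P_q$ lies on its own full vertical mesh line in the cross of $q$. If the vertex belongs to $u_x$, that vertical line must contain an edge of $a_x$. This gives the required bound.

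Adding $\Phi u$ produces a vector $(0,p',s')\in\ker\Phi\setminus\operatorname{im}\Phi$ with $|p'|\le|p|+\Delta|a|$. By Claim 5.2, its parity vector $y$ is a nontrivial logical operator of the seed. Hence $|p'|\ge b|y|\ge4\Delta bt=4\Delta d$, and so $|a|+|p|\ge4d$.

This bounds the X-distance. Transposing $\Phi$ exchanges the two kinds of sheets, exchanges rows with columns, and reverses the paths. The same argument therefore bounds the Z-distance.

**Embedding.** Give each element a *home*. For an element of a sheet, this is a cell containing it. For an element of a patch, it is a mesh square containing it. The level of a generator is the side of its home.

Each cell is the home of $O(1)$ elements of its sheet, and each mesh square meets $O(\lambda^2)$ patches. By (10), the number of qubits whose homes lie inside a given dyadic square of side $\ell$ is
$$O\Bigg(\sum_{\lambda\le\ell'\le\ell}\Big(\lambda^2+t_{\ell'}+\frac{T\ell'}w\Big)\frac{\ell^2}{\ell'^2}\Bigg)=O(\ell^2).$$
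Here we used $\sum t_\ell/\ell^2\le1$ and $T\le d=\lambda w$.

Dilate the picture by a large integer constant, and regard the homes as half-open squares. Place the qubits in order of increasing home size, each at an unused integer point of its home. Any earlier qubit placed in that home has its own home inside it. So the count above guarantees a free point.

By (S1) and (S2), the qubits of a generator of level $\ell$ have homes of side at most $2\ell$ that touch the generator's home. This proves property 1. Properties 2 and 3 then follow from (9) and (10). ∎

### 5.2 Theorems 1.5 and 1.6, Every Profile is Attained

Round $d$ down to a power of 4. This leaves the set of scales $\ell\le\sqrt d$ unchanged and, by (2), cannot decrease $K$. The factor 4 in the distance in Lemma 5.1 compensates for the rounding.

Call a block with parameter $\lambda=\ell$ and $T=0$ a *plain block of scale $\ell$*. It has dimension at least $\ell^2/2$. It has $O(d^2/\ell^2)$ qubits and interactions, and all its interactions have length $O(\ell)$.

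*Proof of Theorem 1.6.* Let $\ell$ be the largest scale that is at most $\min(\ell_{\max},\sqrt d)$. Place $\lceil2k/\ell^2\rceil$ plain blocks of scale $\ell$ side by side. They have $O(d^2/\ell^2+kd^2/\ell^4)$ qubits and interactions. ∎

*Proof of Theorem 1.5.* Let $\lambda$ be the largest critical scale for $(M,d)$, and put $w=d/\lambda$. Let $K_0$ be the first term of (1). Put $m(\lambda)=M(\lambda)$, and $m(\ell)=M(\ell)-M(2\ell)$ for $\ell\ne\lambda$.

**Scales up to $\lambda$.** For each $\ell\le\lambda$, take $\lfloor m(\ell)\ell^2/d^2\rfloor$ plain blocks of scale $\ell$. For $L\le\lambda$, the blocks of scale at least $L$ have $O(M(L))$ qubits and interactions in total. The total dimension $k_1$ of the plain blocks satisfies
$$2k_1\ge\sum_{\ell\le\lambda}\Big(\frac{m(\ell)\ell^4}{d^2}-\ell^2\Big)\ge\frac{15}{16}K_0-\frac43\lambda^2.\tag{11}$$

**Scales above $\lambda$.** We add one more block with parameter $\lambda$. If $\lambda=\sqrt d$, we take it plain, so $T=0$. In that case $L=2\lambda$ in (1) gives $K\le K_0+2M(2\lambda)\le3K_0$.

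If $\lambda<\sqrt d$, define, for $\lambda<L\le w$,
$$G(L)=\sum_{\lambda<\ell<L}\frac{m(\ell)\ell^2}{w^2},\qquad T=\min_{\lambda<L\le w}\Big[G(L)+\frac{LM(L)}w\Big].$$
Summation by parts gives
$$\sum_{\lambda<\ell<L}\frac{\ell^2M(\ell)}{w^2}\le\frac43G(L)+\frac{L^2M(L)}{3w^2}.$$
Since $L\le w$, it follows that $K\le K_0+\frac43T$.

Set $\tau_L=\max(0,T-G(L))$ for $\lambda<L\le w$, set $\tau_{2w}=0$, and let $t_\ell=\tau_\ell-\tau_{2\ell}$. The $t_\ell$ are nonnegative and sum to $T$. The definition of $T$ gives $\tau_L\le LM(L)/w$. Also $t_\ell\le m(\ell)\ell^2/w^2$ for $\ell<w$, and $t_w\le M(w)$. Hence, for $L>\lambda$,
$$\sum_{\ell\ge L}\Big(\frac{t_\ell w^2}{\ell^2}+\frac{\tau_\ell w}\ell\Big)\le3M(L).\tag{12}$$

We check the hypotheses of Lemma 5.1. The scale $2\lambda\le\sqrt d$ is not critical, so $T\le2\lambda M(2\lambda)/w\le d/2$. Thus $\lambda^2+T\le d$. For $\lambda<\ell\le\sqrt d$, non-criticality gives $t_\ell\le\lambda^2$. For larger $\ell$ we have $t_\ell\le d$. So $\sum t_\ell/\ell^2\le\frac13+\frac13$.

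**Conclusion.** The extra block has $O(w^2)=O(M(\lambda))$ qubits and interactions. By (12), it has $O(M(L))$ generators of level at least $L$, for each $L>\lambda$. For a large constant $c_1$, every interaction of length at least $c_1L$ in any block comes from a generator of level at least $L$. So the union of all the blocks obeys the budget up to a constant factor.

Its dimension is at least $k_1+(\lambda^2+T)/2$. By (11), this is $\Omega(K_0+T)=\Omega(K)$. A constant number of copies has dimension at least $K$. ∎

### 5.3 Theorem 1.7, the Logarithm is Attained

Round $d$ up to a power of 4. Apply Lemma 5.1 with $\lambda=1$, with $t_\ell=1$ for $1<\ell\le\sqrt d$, and with $t_\ell=0$ otherwise. Then $T=\frac12\log_2d$, and both hypotheses hold.

By property 2, no generator has level above $\sqrt d$. By property 3, for $\ell\le\sqrt d$, each $\ell\times\ell$ square meets $O(1+T/\sqrt d)=O(1)$ generators of level $\ell$. So the levels can serve as the layers of a stacked code.

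The block fits in an $O(d)\times O(d)$ grid and has dimension $\Omega(\log d)$. If $d\le c\sqrt n$ for a small constant $c$, we can place $\Omega(n/d^2)$ copies in the $\sqrt n\times\sqrt n$ grid. Fix each unused qubit with a single-qubit generator in layer 1. The resulting code is stacked, has distance at least $d$, and has dimension $\Omega(n\log d/d^2)$. ∎
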